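\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\title{A SHORT PROOF OF THE CLASSIFICATION OF NORMAL SUBGROUPS OF DIFFEOMORPHISM AND HOMEOMORPHISM GROUPS OF ${\mathbb R}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\supp}{{\rm Supp}}
\newcommand{\diff}{{\rm Diff}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Schweitzer's classification of the normal
subgroups of the groups of $C^r$ diffeomorphisms of $\R^n$,
$0\leq r\leq\infty$, $r\neq n+1$. An argument with periodic arrays of
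cubes shows that for $n\geq 2$ a normal subgroup with an element of
non-compact support contains the translations. Explicit formulas then
lead from the translations to the map $x\mapsto 2x$, and from that map
to the whole identity component.

\medskip
\noindent{\bf keywords:} normal subgroups, diffeomorphisms of Euclidean
space, commutators, stable homeomorphisms
\end{abstract}

\section{Introduction}\label{intro}

Fix $0\leq r\leq\infty$ and write $A$ for the group of all $C^r$
diffeomorphisms of $\R^n$, a diffeomorphism of class $C^0$ being a
homeomorphism. We consider the normal subgroups
$$A_I\subseteq A_K\subset A_0\subset A.$$
Here $A_0$ consists of the maps isotopic to the identity $I$, $A_K$ of
those with compact support, and $A_I$ of those joined to $I$ by an
isotopy with compact support. For $r\geq1$, extension over the point at
infinity defines a homomorphism $\kappa$ from $A_K$ to
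$\Gamma=\pi_0\diff^r_+(S^n)$, the group of isotopy classes of
orientation preserving diffeomorphisms of the sphere. For $n=1$, let
$A_+$ and $A_-$ be the groups of diffeomorphisms equal to $I$ near
$+\infty$ and near $-\infty$, respectively. Our purpose is to give a
simple proof of the following theorem, and of its stronger form,
Theorem \ref{strong}.

\begin{thm}[Schweitzer \cite{Sch}]\label{main}
If $r\geq 1$, then $\kappa^{-1}(\eta)$ is normal in $A_0$ for each
subgroup $\eta$ of $\Gamma$. If $r\neq n+1$, the complete list of normal
subgroups of $A_0$ other than $\{I\}$ and $A_0$ is:
\begin{enumerate}
\item the groups $\kappa^{-1}(\eta)$, when $n\geq2$ and $r\geq1$;
\item the group $A_I=A_K$, when $n\geq 2$ and $r=0$;
\item the groups $A_I=A_K$, $A_+$ and $A_-$, when $n=1$.
\end{enumerate}
\end{thm}

The statement in \cite{Sch} leaves implicit that $n\geq2$ in (2) and
$r\neq2$ in (3). The first restriction is necessary, since $A_\pm$ are
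normal also when $r=0$, and the second is made in the abstract of
\cite{Sch}.

The compactly supported part of the theorem goes back to the simplicity
theorems of Anderson \cite{And}, Epstein \cite{Eps}, Thurston \cite{Th}
and Mather \cite{Ma1,Ma2}. The part concerning non-compact supports was
found in the 1970's by Ling and by Schweitzer and was used by McDuff
\cite{McD}; see \cite{Sch} for this history. The proof in \cite{Sch}
matches up infinite sequences of balls to obtain, in a given normal
subgroup, a map that shifts such a sequence. From this it builds a map
that shifts the neighborhoods of infinity, and it finishes by factoring
isotopies into small pieces. For homeomorphisms there are other proofs.
Fine and Schweigert \cite{FS} treated the line (see also Mann
\cite{Mn}). Le Roux and Mann \cite{LM} showed that the group of germs of
orientation preserving homeomorphisms at a point is uniformly simple,
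using the fact that all germs of topological contractions are conjugate.
Tsuboi \cite{Ts} and Bhat and Vlamis \cite{BV} use similar conjugacy
theorems to write homeomorphisms as commutators. As \cite{BV} points
out, the argument given there for $\R^n$ does not pass directly to
diffeomorphisms.

For non-compact supports we use a single argument for all $r$. Let $H$
be a normal subgroup of $A_0$ not contained in $A_K$, with $n\geq2$.
Maps supported in periodic arrays of small cubes commute with one
another modulo $H$. A translation is a product of periodic maps of this
kind, and each factor is the commutator of another such map with a
translation. So $H$ contains the translations, and a one-line formula
shows that it contains $\Delta(x)=2x$. Finally, a map equal to $I$ near
a point is the quotient of two conjugates of $\Delta$, with explicit
conjugating maps. We never have to carry one ball exactly onto another,
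to construct a shift in $H$, or to invoke a factorization theorem for
isotopies. The equality $\Ker(\kappa)=A_I$, which in \cite{Sch} takes
two applications of a parameterized factorization lemma, is obtained by
one rotation and one cut-off.

The proof of Theorem \ref{main} quotes two substantial results: the
perfectness of $A_I$ when $r\geq1$, and the stable homeomorphism theorem
when $r=0$. Both are also assumed in \cite{Sch}, the second in the form
of the annulus theorem, and what we use of them is implied by Theorem
\ref{main} itself (see the end of Section \ref{noncompact}). The results
of \cite{Sch} on other open manifolds are not treated here.

The passage through periodic arrays and translations appears to be new,
but the individual devices are not. The overall route, from a discrete
family of balls to an expanding map and then to the whole group, is that
of \cite{Sch}. Lemma \ref{comm} is the classical double commutator trick
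\cite{Hig,And,Eps}, writing a map as a commutator by infinite repetition
is Anderson's idea, and we factor a translation in the manner of Palis
and Smale \cite{PS}. Overpowering a given map by a strong expansion or
contraction is the idea used in \cite{Ts,LM,BV}, and our conjugacy is
the usual limit from linearization theory (compare \cite{St}). The use
of frames in Proposition \ref{kernel} comes from the standard splitting
of $SO(n+1)$ off $\diff_+(S^n)$.

Section \ref{results} states the steps of the proof. Section
\ref{classification} deduces the classification from them, and Section
\ref{noncompact} carries them out.

\section{Definitions and Results}\label{results}

Besides the classes $C^r$, $0\leq r\leq\infty$, we allow Mather's
classes $C^{r,\alpha}$, where $1\leq r<\infty$ and the $r$th derivative
is locally $\alpha$-continuous for a modulus of continuity $\alpha$.
Each of these classes is defined by a local condition, contains the
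smooth (that is, $C^\infty$) maps, and is closed under sums, products,
compositions and inverses of diffeomorphisms \cite{Ma1}. By smoothing,
$\Gamma$ is the same group for all $r\geq1$, so $\kappa$ is defined in
every class but $C^0$.

\medskip
\noindent{\bf Convention.} One class is fixed throughout. The groups
$A$, $A_0$, $A_K$, $A_I$, $A_\pm$ are formed with maps and isotopies of
that class. We write $[a,b]=aba^{-1}b^{-1}$, and $\supp(f)$ for the
closure of the set of points moved by $f$.
\medskip

Call $f\in A$ {\em somewhere trivial} if it equals $I$ on a non-empty
open set. Every such map lies in $A_0$: if $f=I$ near $0$, say, then
$f_t(x)=t^{-1}f(tx)$, $f_0=I$, is an isotopy. In particular
$A_K\subset A_0$. Lemma \ref{stable} will show that $A_0$ is the group
of all orientation preserving elements of $A$. We also recall that for
$r\geq1$ a map $I+u$ of the given class with $\sup\|Du\|<1$ belongs to
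$A$, by the contraction principle and the inverse function theorem.

A group $H$ is {\em intermediate} if $A_I\subseteq H\subseteq A_K$. The
class is {\em admissible} if it is $C^r$ with $r\neq n+1$, or if it is
$C^{r,\alpha}$ and one of the following holds (this is called Mather's
condition in \cite{Sch}):
\begin{enumerate}
\item $r\neq n,n+1$;
\item $r=n$, $\alpha$ is defined on $[0,\infty)$, and for some
$0<\beta<1$ one has $\alpha(tx)\leq t^\beta\alpha(x)$ whenever $x\geq0$
and $t\geq1$;
\item $r=n+1$ and $\alpha(x)=x^\beta$ with $0<\beta\leq1$.
\end{enumerate}

\begin{thm}[Schweitzer \cite{Sch}]\label{strong}
{\rm (a)} If $r\geq1$, the intermediate groups are exactly the groups
$\kappa^{-1}(\eta)$. If $r=0$ or $n=1$, the only one is $A_I=A_K$. Every
intermediate group is normal in $A_0$, and also in $A$ if $n\neq4$ or
$r=0$.

{\rm (b)} Suppose that the class is admissible. Apart from $\{I\}$ and
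intermediate groups, $A_K$ has no normal subgroups, $A$ has only $A_0$
and $A$, and $A_0$ has only itself and, when $n=1$, $A_+$ and $A_-$.
\end{thm}

\begin{cor}\label{subnormal}
If the class is admissible and $n\geq2$, every non-trivial subnormal
subgroup of $A$ is $A$, $A_0$, or an intermediate group.
\end{cor}

Theorem \ref{strong} contains Theorem \ref{main}. The heart of its proof
is the next three statements, which hold in every class, admissible or
not. Say that a subset of $\R^n$ {\em reaches every end} if it is
unbounded and, in case $n=1$, unbounded in both directions.

\begin{prop}\label{transl}
Let $H$ be a subgroup of $A$ normalized by $A_0$. If the support of some
$h\in H$ reaches every end, then $H$ contains all translations.
\end{prop}

\begin{prop}\label{dilation}
The only normal subgroup of $A_0$ that contains the map $\Delta(x)=2x$
is $A_0$.
\end{prop}

\begin{cor}\label{generate}
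If $n\geq2$, a normal subgroup of $A_0$ that is not contained in $A_K$
equals $A_0$.
\end{cor}

The following classical lemma is used for compact and non-compact
supports alike.

\begin{lem}\label{comm}
Let $a,b\in A$ be supported in a set $X$. Let $H$ be a subgroup of $A$
that is normalized by $a$ and $b$ and contains an element $h$ with
$h(X)\cap X=\emptyset$. Then $[a,b]\in H$.
\end{lem}

\noindent{\bf Proof.} The map $c=ha^{-1}h^{-1}$ is supported in $h(X)$,
so it commutes with $b$. Since $ac=[a,h]\in H$, we get
$[a,b]=[ac,b]\in H$. \qed

\section{Proofs of the classification theorems}\label{classification}

Here we take Propositions \ref{transl} and \ref{dilation} and Corollary
\ref{generate} for granted, together with the description of $A_0$ in
Lemma \ref{stable}. Of the simplicity theorems we need only the
following.

\begin{thm}[Anderson, Thurston, Mather \cite{And,Th,Ma1,Ma2}]\label{perfect}
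If the class is admissible, then $A_I=[A_I,A_I]$.
\end{thm}

The case $r=0$ is elementary. The Alexander isotopy $tg(x/t)$ shows that
$A_I=A_K$. After an affine conjugation, a given $g\in A_K$ is supported
in $\{1<|x|<2\}$. Then $g=[F,s]$, where $F\in A_K$ is the product of the
disjointly supported maps $\Delta^{-k}g\Delta^k$, $k\geq0$, and
$s\in A_K$ equals $\Delta^{-1}$ on $\{|x|\leq2\}$.

\begin{cor}\label{bottom}
If the class is admissible, every non-trivial subgroup $H$ of $A$
normalized by $A_I$ contains $A_I$.
\end{cor}

\noindent{\bf Proof.} Choose $h\in H$ and an open ball $B$, with center
$p$, such that $h(B)\cap B=\emptyset$. Given $a,b\in A_I$, cut off the
vector field $p-x$ outside a large ball. Its flow provides
$\varphi\in A_I$ carrying $\supp(a)\cup\supp(b)$ into $B$. Lemma
\ref{comm}, applied to $\varphi^{-1}h\varphi$, gives $[a,b]\in H$. Now
use Theorem \ref{perfect}. \qed

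\begin{prop}\label{kernel}
If $r\geq1$, then $\Ker(\kappa)=A_I$.
\end{prop}

\noindent{\bf Proof.} Clearly $A_I\subseteq\Ker(\kappa)$. Let
$g\in\Ker(\kappa)$, and let $F_t$ be a path of $C^1$ diffeomorphisms of
$S^n$, continuous in the $C^1$ topology, from $I$ to the extension
$\bar g$ of $g$. Take smooth coordinates $y$ centered at $\infty$ whose
coordinate frame $e$ at that point is orthonormal. The Gram--Schmidt
process turns the frame $DF_t(e)$ into the image of $e$ under a unique
rotation $R_t\in SO(n+1)$. This rotation is continuous in $t$, and
$R_0=R_1=I$. Replacing $F_t$ by $R_t^{-1}F_t$, we may assume that in our
coordinates $F_t(0)=0$ and $DF_t(0)$ is upper triangular with positive
diagonal. Hence
$$\mathcal K=\{(1-s)I+s\,DF_t(0)\ :\ s,t\in[0,1]\}$$
is a compact set of invertible matrices.

Fix a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,-2]$ and to $1$
on $[-1,\infty)$. For large $N$ put $\lambda(y)=\chi(N^{-1}\log|y|)$,
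$\lambda(0)=0$. Define $G_t:S^n\to S^n$ by
$$G_t(y)=y+\lambda(y)\,(F_t(y)-y)\qquad\text{for }|y|\leq e^{-N},$$
and $G_t=F_t$ elsewhere. On this small ball
$$DG_t(y)=(1-\lambda(y))I+\lambda(y)DF_t(y)+(F_t(y)-y)\,D\lambda(y).$$
We have $|F_t(y)-y|\leq C|y|$ and $|y|\,\|D\lambda(y)\|\leq C/N$, with
$C$ independent of $t$ and $N$. So the distance from $DG_t(y)$ to
$\mathcal K$ tends to $0$ as $N\to\infty$, uniformly in $t$ and in
$|y|\leq e^{-N}$. For large $N$, therefore, every $G_t$ is a local
diffeomorphism of $S^n$, and thus a covering map. It is homotopic to
$F_t$, so it has degree one and is a diffeomorphism. Moreover $G_0=I$,
$G_1=\bar g$ if $N$ is large, and $G_t=I$ where $|y|\leq e^{-2N}$.

Restricting to $\R^n$, we obtain a $C^1$-continuous path from $I$ to $g$
with supports in a fixed ball. Choose maps $g_0=I,g_1,\dots,g_m=g$ along
it so close together that $g_ig_{i-1}^{-1}=I+u_i$ with
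$\sup\|Du_i\|<1$. This remains true when $g_1,\dots,g_{m-1}$ are
replaced by close smooth approximations with compact support. Then each
$I+u_i$ lies in $A_I$, by the isotopy $I+su_i$, and so does $g$. \qed

\pf{Proof of Theorems \ref{main} and \ref{strong}}
(a) The first assertion follows from Proposition \ref{kernel}, since
$H=\kappa^{-1}(\kappa(H))$ for every subgroup $H$ of $A_K$ containing
the kernel. We have seen that $A_I=A_K$ when $r=0$. When $n=1$ this
follows from the isotopy $(1-t)I+tg$. If $g\in A_K$ and $f_t$ is an
isotopy starting at $I$, then $[f_t,g]$ is an isotopy with compact
support. So $[A_0,A_K]\subseteq A_I$, and every intermediate group is
normal in $A_0$.

Normality in $A$ is clear when $r=0$. For $r\geq1$ it is the one point
where we need information about $\Gamma$, and it plays no part in
Theorem \ref{main}. If $n\leq3$, then $\Gamma$ is trivial \cite{Sm,C1},
and $A_K$ is the only intermediate group. If $n\geq5$, gluing two
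$(n+1)$-disks by a diffeomorphism of $S^n$ gives an isomorphism of
$\Gamma$ with the group $\theta_{n+1}$ of oriented homotopy spheres
\cite{C2}, where inversion is reversal of orientation \cite{KM}.
Reflecting both disks conjugates the gluing map by a reflection and
reverses the orientation. Hence
$\kappa(\rho g\rho^{-1})=\kappa(g)^{-1}$ for a linear reflection $\rho$
of $\R^n$. Since $A_0$ and $\rho$ generate $A$, each $\kappa^{-1}(\eta)$
is normal in $A$.

(b) By Corollary \ref{bottom}, a non-trivial normal subgroup of $A_K$,
$A_0$ or $A$ contains $A_I$. This settles the case of $A_K$. Together
with Corollary \ref{generate}, it settles the case of $A_0$ for
$n\geq2$.

Let $n=1$, and let $H$ be a normal subgroup of $A_0$ strictly containing
$A_+$. Take $h\in H\sm A_+$. Multiplying it by an element of
$A_+\sm A_-$ if necessary, we may assume that $h\notin A_-$ as well. By
Proposition \ref{transl}, $H$ contains $\tau(x)=x+1$. If $\varphi\in A_0$
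equals $2^x$ for large $x$, then $\varphi\tau\varphi^{-1}=\Delta$ near
$+\infty$. So $\Delta\in H$, and $H=A_0$ by Proposition \ref{dilation}.
Thus $A_0/A_+$ is simple. It is not abelian, since $[\Delta,\tau]=\tau$.
By symmetry the same holds for $A_0/A_-$. It follows that $A_+A_-=A_0$,
and since $A_+\cap A_-=A_K$,
$$A_0/A_I=A_0/A_K\cong A_0/A_+\times A_0/A_-.$$
A product of two non-abelian simple groups has just four normal
subgroups. Here they correspond to $A_K$, $A_+$, $A_-$ and $A_0$.

Finally let $H$ be normal in $A$, for any $n$. If $H\subseteq A_0$, it
is on the list just obtained, and it is not $A_+$ or $A_-$, which a
reflection interchanges. Otherwise $H$ contains an orientation reversing
map, whose support necessarily reaches every end. Then $H\cap A_0$
contains the translations, by Proposition \ref{transl}. The only group
on the list that does so is $A_0$, and therefore $H=A$. \qed

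\pf{Proof of Corollary \ref{subnormal}}
By Corollary \ref{bottom}, a non-trivial normal subgroup of an
intermediate group is intermediate. Combine this with Theorem
\ref{strong}(b) and induct on the length of a subnormal series. \qed

\section{Proofs of the results on non-compact supports}\label{noncompact}

Nothing from Section \ref{classification} is used in these proofs, and
the class need not be admissible. For $0<\ell<1$, an {\em array of side
$\ell$} is a translate of $\Z^n+[0,\ell]^n$. It is a locally finite
union of disjoint closed cubes. A diffeomorphism supported in an array
preserves each cube, and it lies in $A_0$ because it is somewhere
trivial.

\begin{lem}\label{array}
If the support of $h\in A$ reaches every end and $X$ is an array, there
is $\varphi\in A_0$ such that $\varphi^{-1}h\varphi(X)\cap X=\emptyset$.
\end{lem}

\noindent{\bf Proof.} Choose small open balls $U_1,U_2,\dots$ in turn,
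about points moved by $h$ and tending to infinity (on alternate sides if
$n=1$), so that $U_k$ misses $h(U_k)$ and the bounded set
$\bigcup_{j<k}(h(U_j)\cup h^{-1}(U_j))$. Their union $U$ reaches every
end, and $h(U)\cap U=\emptyset$. It suffices to find $\varphi\in A_0$
with $\varphi(X)\subset U$.

We first find $\psi\in A_0$ taking the centers of all the cubes into
$U$. If $n=1$, let $\psi$ send them in order to an increasing sequence
in $U$ that is unbounded in both directions. Let $n\geq2$. After
translating $X$, we may assume that the origin is not a center and is
not equidistant from two centers, since this excludes only countably
many points and hyperplanes. Number the centers so that
$0<|c_1|<|c_2|<\cdots$, and choose $z_k\in U$ with
$0<|z_1|<|z_2|<\cdots\to\infty$. Take a smooth diffeomorphism $\gamma$
of $[0,\infty)$ and a smooth path $R:[0,\infty)\to SO(n)$ such that
$\gamma(s)=s$ and $R(s)=I$ for small $s$, and
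$$\gamma(|c_k|)=|z_k|,\qquad
R(|c_k|)\,\frac{c_k}{|c_k|}=\frac{z_k}{|z_k|}\qquad\text{for all }k.$$
The path exists because $SO(n)$ is connected and acts transitively on
$S^{n-1}$. In polar coordinates, set
$\psi(s\theta)=\gamma(s)R(s)\theta$. This is a smooth diffeomorphism,
equal to $I$ near $0$, with $\psi(c_k)=z_k$.

Now enlarge the cubes slightly, keeping them disjoint. Let $\sigma$ be a
smooth diffeomorphism supported in the enlarged array that shrinks each
original cube towards its center $c$ until it lies in the open set
$\psi^{-1}(U)$. (In each enlarged cube, follow a cut-off of the vector
field $c-x$ for a long enough time.) Then $\varphi=\psi\sigma$ takes $X$
into $U$. \qed

\pf{Proof of Proposition \ref{transl}}
Put $N=H\cap A_0$, a normal subgroup of $A_0$. Call a diffeomorphism
{\em small} if it is supported in an array of side $1/3$, and {\em
periodic} if it commutes with the translations by $\Z^n$.

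{\em Any two small maps commute modulo $N$.} Two closed arcs of length
$1/3$ in $\R/\Z$ leave a gap of length at least $1/6$. Applying this in
each coordinate, we see that any two arrays of side $1/3$ lie in a
single array of side $5/6$. Lemmas \ref{array} and \ref{comm} now give
the assertion.

{\em Every translation is a product of small periodic maps.} Take a
smooth partition of unity $\lambda_1,\dots,\lambda_m$ by
$\Z^n$-periodic functions, each supported in an array of side $1/3$. If
the vector $v$ is short enough, the maps
$$f_j(x)=x+(\lambda_1(x)+\dots+\lambda_j(x))\,v,\qquad 0\leq j\leq m,$$
are periodic diffeomorphisms. The map $g_j=f_{j-1}^{-1}f_j$ is periodic,
and it is small because it fixes each point where $\lambda_j=0$. The
product $g_1\cdots g_m=f_m$ is the translation by $v$, and every
translation is a power of a short one.

{\em Every small periodic map $g$ lies in $N$.} Let $\tau$ be the
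translation by $(1,0,\dots,0)$. By the two previous steps, $\tau$
commutes modulo $N$ with every small map. Divide the array supporting
$g$ into layers $X_i=\tau^i(X_0)$, $i\in\Z$, according to the first
coordinate. Define $F$ to be $g^i$ on $X_i$ and $I$ off the array. Then
$F$ is a small diffeomorphism. On $X_i$ we have
$$F\circ\tau F^{-1}\tau^{-1}=g^i\circ\tau g^{1-i}\tau^{-1}=g,$$
and off the array both sides are $I$. Thus $g=[F,\tau]\in N$.

The last two steps show that $N$ contains every translation. \qed

For Proposition \ref{dilation} we need two lemmas.

\begin{lem}\label{stable}
Every orientation preserving $f\in A$ is a product of somewhere trivial
elements of $A$. Consequently $A_0$ is the group of orientation
preserving elements of $A$.
\end{lem}

\noindent{\bf Proof.} For $r=0$ the first sentence is the stable
homeomorphism theorem, due to Kirby \cite{K} for $n\geq5$ and to Quinn
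\cite{Q} for $n=4$; for $n\leq3$ see \cite{BG}. Let $r\geq1$. The maps
$f(0)+t^{-1}(f(tx)-f(0))$ join $f$ to an orientation preserving affine
map, which in turn can be joined to $I$. This path in $A$ is continuous
in the $C^1$ compact-open topology. Subdividing it, we reduce to the
case that $f$ is as $C^1$-close to $I$ on the unit ball as we wish. Fix
a smooth function $\lambda$ supported in that ball and equal to $1$ near
$0$. Then $g=I+\lambda\cdot(f-I)$ belongs to $A_K$, and both factors of
$f=g\circ(g^{-1}f)$ are somewhere trivial. \qed

\begin{lem}\label{linear}
If $S\in A$ equals $\Delta$ near $0$ and $|S(x)|>|x|$ for all $x\neq0$,
then $S=\Phi\Delta\Phi^{-1}$ for some $\Phi\in A_0$.
\end{lem}

\noindent{\bf Proof.} Let $B=\{|x|\leq\delta\}$ be a ball on which
$S=\Delta$, and hence also $S^{-1}=\Delta^{-1}$. On any compact shell
$\delta\leq|x|\leq R$, the function $|x|-|S^{-1}(x)|$ has a positive
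minimum. So $S^{-k}$, like $\Delta^{-k}$, carries a given compact set
into $B$ for all large $k$. It follows that the sequences
$S^k\Delta^{-k}$ and $\Delta^kS^{-k}$ are eventually constant on each
compact set. Their limits are therefore of the given class, and they are
inverse to each other. The limit $\Phi=\lim S^k\Delta^{-k}$ satisfies
$S\Phi=\Phi\Delta$, and it lies in $A_0$ because it equals $I$ on $B$.
\qed

\pf{Proof of Proposition \ref{dilation}}
Let $H$ be normal in $A_0$ with $\Delta\in H$. By Lemma \ref{stable}, it
is enough to show that $H$ contains each somewhere trivial map $f$.
Conjugating by a translation, we may assume that $f=I$ near $0$. The
function
$$M(s)=\max\{|f^{-1}(y)|\ :\ |y|\leq s\}$$
is non-decreasing and equals $s$ for small $s$. So there is a smooth
non-decreasing $\mu:[0,\infty)\to[2,\infty)$, equal to $2$ near $0$,
with $s\mu(s)>M(s)$ for all $s>0$. Let $T$ be the smooth diffeomorphism
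$T(x)=\mu(|x|)\,x$. For $x\neq0$ we have $|T(x)|>|x|$, and also
$|fT(x)|>|x|$, since $|T(x)|>M(|x|)$. Both $T$ and $fT$ equal $\Delta$
near $0$. By Lemma \ref{linear} both lie in $H$, and so does
$f=(fT)T^{-1}$. \qed

It matters that $T$ is chosen after $f$: if $f=T^{-1}$ near infinity,
then $fT$ has compact support and is not conjugate to $T$. For this
reason the map defined by recursion from a fixed expansion, as in the
proof of \cite[Corollary 2.8]{Sch}, need not be surjective (compare
\cite[Remark 2.10]{Ry}). The argument above avoids this difficulty.

\pf{Proof of Corollary \ref{generate}}
The subgroup contains the translations, by Proposition \ref{transl}.
Given a coordinate $x_i$, choose $j\neq i$. Let $W\in A_0$ multiply
$x_i$ by $2^{x_j}$ and leave the other coordinates alone, and let $\tau$
add $1$ to $x_j$. Then $[W,\tau]$ lies in the subgroup, doubles $x_i$,
and fixes the other coordinates. The product of these $n$ maps is
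$\Delta$, and Proposition \ref{dilation} applies. \qed

We end by noting that Theorem \ref{main} implies the two results quoted
in its proof. The group $[A_I,A_I]$ is a non-trivial normal subgroup of
$A_0$ contained in $A_I$, so by the theorem it equals $A_I$. The products
of somewhere trivial maps form a normal subgroup of $A_0$ that lies
neither in $A_K$ nor, when $n=1$, in $A_+$ or $A_-$, so by the theorem
it equals $A_0$. Moreover, admissibility entered our proof only through
Theorem \ref{perfect}. Hence in the remaining case $r=n+1$ the
classification holds if and only if $A_I$ is perfect.

\end{document}
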